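\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4,parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\mathop{\rm NS}\nolimits}
\newcommand{\MW}{\mathop{\rm MW}\nolimits}
\newcommand{\Br}{\mathop{\rm Br}\nolimits}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Elliptic K3 surfaces of maximal rank]{Elliptic K3 surfaces of maximal Mordell--Weil rank over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elliptic K3 surface over $\F_p$ has Mordell--Weil rank at most $19$.
We prove that this rank is attained if and only if $p\geq 167$.
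Equivalently, we determine the primes $p$ for which there is an even definite lattice
of rank $19$ and determinant $2p$ without roots.
We also show that the supersingular K3 surface of Artin invariant $1$ in characteristic $13$
has no elliptic fibration of rank $20$.
This completes the list of primes for which rank $20$ occurs over $\F_{p^2}$.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic K3 surfaces are a major source of elliptic curves of large rank.
Their Mordell--Weil rank is bounded by the Picard number minus two.
Whether the resulting bound is attained depends on the arithmetic of the ground field.

Over $\C$ the maximal rank is $18$.
Shioda asked whether this value occurs over $\Q$.
Elkies showed that it does not, and he constructed a surface of rank $17$
(see \cite{Elkies} and the survey \cite{SSh}).
In characteristic $p$ the bound rises to $20$.
Shioda proved that it is attained on the supersingular K3 surface of Artin invariant $1$
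for $p=11$ and for all $p\geq 17$ \cite{Shioda}.
By a theorem of Artin, however, a K3 surface over $\F_q$ has Picard number at most $21$
unless $q$ is a square \cite[(6.8)]{Artin}.
Thus the rank over $\F_p$ is at most $19$.
Sch\"utt proved that Picard number $21$ occurs over every prime field \cite{Schuett};
the fibration in his general construction has rank $2$ over $\F_p$.

In this paper we answer the analogue of Shioda's question for all finite prime fields.
Let $r(q)$ denote the maximal rank of the group of sections defined over $\F_q$,
taken over all elliptic K3 surfaces $X\to\PP^1$ over $\F_q$ with a section.

\begin{Theorem}
\label{thm}
Let $p$ be a prime. Then $r(p)=19$ if and only if $p\geq 167$.
\end{Theorem}

The same methods decide the problem over the quadratic extension.

\begin{Theorem}
\label{thm:2}
Let $p$ be a prime. Then $r(p^2)=20$ if and only if $p=11$ or $p\geq 17$.
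\end{Theorem}

In particular, the maximal rank is determined for every finite field of characteristic $p\geq 167$:
it is $20$ if $q$ is a square, and $19$ otherwise.
The new case of Theorem \ref{thm:2} is $p=13$.

Both theorems amount to statements about even definite lattices without roots.
Lower bounds for the determinants of such lattices were recently given by
Auel, Engel, Kedlaya and Shaikh \cite[\S3]{AEKS}; their bound in rank $19$ excludes $p\leq 41$ in Theorem \ref{thm}.
These bounds are studied further in \cite{Det},
where the problem of finding all determinants that occur is raised.
No lower bound of this kind can exclude a prime $p\geq 67$,
since the laminated lattice $\Lambda_{19}$ has determinant $128$.

In Section \ref{s:K3} we translate Theorem \ref{thm} into lattice theory.
Section \ref{s:KN} sets up the Kneser--Nishiyama method, which embeds a partner lattice of rank $5$ into the Niemeier lattices.
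The partner lattice may be chosen freely within its genus.
By choosing one with many roots, we rule out all odd $p\leq 163$ in Section \ref{s:small}.
Section \ref{s:large} proves existence for $p>2121$
by gluing to the Coxeter--Todd lattice and averaging over a genus.
The remaining primes are covered by explicit embeddings in Section \ref{s:explicit}.
We conclude with the proof of Theorem \ref{thm:2}.

\section{K3 surfaces with Picard number 21 over $\F_p$}
\label{s:K3}

Let $X$ be a K3 surface over $\F_q$ and $\bar X$ its base change to $\bar\F_q$.
The lattice $\NS(X)$ consists of the Frobenius invariants in $\NS(\bar X)$; its rank is denoted by $\rho(X)$.
We shall use the following results.

\begin{enumerate}[(a)]
\item
If $\rho(\bar X)=22$, then $\NS(\bar X)$ has discriminant group $(\Z/p\Z)^{2\sigma}$,
where $\sigma\geq 1$ is the Artin invariant.
If $q$ is not a square, then $\rho(X)\leq 21$ \cite{Artin}.
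\item
If $X$ is elliptic, then the Tate conjecture holds \cite{ASD}:
$\rho(X)$ is the multiplicity of $q$ among the eigenvalues $\alpha_i$ of Frobenius on $H^2(\bar X,\Q_\ell)$.
This is also true if $\rho(\bar X)=22$.
The Tate conjecture implies the Artin--Tate formula \cite{Milne}:
\begin{equation}
\label{eq:AT}
\#\Br(X)\cdot|\det\NS(X)| = q\prod_{\alpha_i\neq q}(1-\alpha_i/q).
\end{equation}
\item
The supersingular K3 surface of Artin invariant $1$ has a model over $\F_p$
with Picard number $21$ over $\F_p$ and $22$ over $\F_{p^2}$ \cite{Schuett}.
\end{enumerate}

Apart from N\'eron--Severi lattices and the hyperbolic plane $U$, lattices will be positive definite unless stated otherwise.
The norm of a vector $x$ is $x^2$, and a root is a vector of norm $2$.
We call an odd prime $p$ \emph{good} if there is an even lattice of rank $19$ and determinant $2p$ without roots.

\begin{Lemma}
\label{lem:disc}
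Let $p$ be an odd prime.
The discriminant form of an even, possibly indefinite lattice of determinant $\pm2p$ is determined by its signature modulo $8$.
An even lattice of determinant $\pm2$ has signature $\pm1$ modulo $8$.
\end{Lemma}

\begin{proof}
By Milgram's formula, a lattice and its discriminant form have the same signature modulo $8$.
The two forms on $\Z/2\Z$ have signatures $\pm1$.
The two forms on $\Z/p\Z$ have signatures differing by $4$.
Hence the four sums are distinct modulo $8$.
\end{proof}

\begin{Proposition}
\label{prop:K3}
Let $p$ be an odd prime. If $r(p)=19$, then $p$ is good.
Conversely, if $p\geq 11$ is good, then $r(p)=19$.
\end{Proposition}

\begin{proof}
Consider first any K3 surface $X/\F_p$ with $\rho(X)=21$ which satisfies the Tate conjecture.
The remaining eigenvalue is rational of absolute value $p$, so it equals $-p$.
By \eqref{eq:AT}, the determinant of $\NS(X)$ divides $2p$.
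It is even, because $\NS(X)$ is an even lattice of odd rank.
Since the signature is $-19$, Lemma \ref{lem:disc} gives
\begin{equation}
\label{eq:2p}
|\det\NS(X)|=2p.
\end{equation}

Now let $X/\F_p$ be elliptic of rank $19$.
Write $\NS(X)=U\oplus M(-1)$, where $U$ is spanned by the fiber and the zero section.
Restriction to the generic fiber maps $M$ onto $\MW(X)$.
By (a), $M$ has rank $19$, and this map is injective.
By Riemann--Roch, a root of $M$ would be effective up to sign.
It would thus be supported on fibers and lie in the kernel.
Hence $M$ has no roots, and $p$ is good by \eqref{eq:2p}.

Conversely, let $M$ be even of rank $19$ and determinant $2p$ without roots, and let $X$ be the surface from (c).
By \eqref{eq:2p}, Lemma \ref{lem:disc} and \cite[Cor.~1.13.3]{Nikulin}, we have
\[
\NS(X)\cong U\oplus M(-1).
\]
Frobenius acts on $\NS(\bar X)$ as an involution $\gamma$ whose anti-invariant lattice $\Z\delta$ has rank one.
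The index of $\NS(X)\oplus\Z\delta$ in $\NS(\bar X)$ is a power of $2$, so (a) and \eqref{eq:2p} imply $2p\mid\delta^2$.
Therefore
\begin{equation}
\label{eq:gamma}
(x-\gamma x)^2\leq -2p\leq-22 \qquad\text{for all } x\in\NS(\bar X)\setminus\NS(X).
\end{equation}

Fix an ample class $H\in\NS(X)$ and a primitive isotropic $F\in U$ with $F\cdot H>0$.
After applying reflections in $(-2)$-classes of $\NS(X)$, we may assume that no such reflection lowers $F\cdot H$.
We claim that $F$ is nef.
Otherwise $F\cdot C<0$ for some $(-2)$-curve $C\subset\bar X$, and $\gamma C\neq C$ by our assumption.
Then \eqref{eq:gamma} gives $C\cdot\gamma C\geq2$.
Hence $C+\gamma C$ lies in the closure of the positive cone, contradicting $F\cdot(C+\gamma C)<0$.

As $p\geq5$, the linear system $|F|$ defines an elliptic fibration over $\F_p$ \cite[Ch.~2, \S3]{Huy}.
There is a class $D\in U$ with $D^2=-2$ and $D\cdot F=1$.
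It is effective over $\F_p$, and its horizontal part is a section.
If $C$ were a component of a reducible fiber of $\bar X$, then $(C-\gamma C)^2\geq-8$.
By \eqref{eq:gamma}, $C$ would lie in $\NS(X)$ and give a root of $M$.
Thus all fibers are irreducible, and $M$ injects into $\MW(X)$.
\end{proof}

\begin{Remark}
\label{rem:2}
Suppose that $r(2)=19$ or $r(4)=20$.
In either case the surface has Picard number $22$ over $\F_4$ by (b), so it has Artin invariant $1$ by \eqref{eq:AT}.
Elkies and Sch\"utt classified the genus one fibrations on this surface, and all have rank at most $2$ \cite[Table 1]{ES}.
This proves both theorems for $p=2$.
From now on $p$ is odd.
\end{Remark}

\section{Partner lattices}
\label{s:KN}

A Niemeier lattice $N$ is an even unimodular lattice of rank $24$.
We refer to \cite[Ch.~16, 18]{CS} for their classification and glue codes.
If $N$ has roots, then it is determined by its root system, and we name it accordingly.
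This root system has rank $24$, and all its components have the same Coxeter number $h$.
The following lemma is the gluing method of Kneser and Nishiyama \cite{Nishi} in our situation.

\begin{Lemma}
\label{lem:KN}
Let $L$ be any even lattice of rank $5$ and determinant $2p$.
Then $p$ is good if and only if $L$ embeds into a Niemeier lattice $N$ such that no root of $N$ is orthogonal to $L$.
\end{Lemma}

\begin{proof}
Every embedding is primitive, since $2p$ is squarefree. So $L^\perp$ has rank $19$ and determinant $2p$.
Conversely, let $M$ be even of rank $19$ and determinant $2p$.
By Lemma \ref{lem:disc}, $L$ and $M$ have opposite discriminant forms, so they glue to a Niemeier lattice.
\end{proof}

\subsection{The lattices $L(a,b,c)$}

We realize $A_3=D_3$ as the vectors in $\Z^3$ with even coordinate sum.
Its dual is $\Z^3\cup(\Z^3+\omega)$ with $\omega=(\frac12,\frac12,\frac12)$.
The class of a vector in $A_3^\vee/A_3=\Z/4\Z$ is twice its coordinate sum.
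Put $\epsilon=(1,0,0)$.

Let $a,b,c$ be integers with
\[
a>0,\qquad a\equiv5 \bmod 8,\qquad ab-c^2=2p.
\]
Take vectors $e,f$ orthogonal to $A_3$ with
$e^2=a/4$, $f^2=b$ and $e\cdot f=c/2$.
Then
\[
L(a,b,c)=\langle A_3,\ \omega+e,\ c\epsilon+f\rangle
\]
is an even lattice of rank $5$ and determinant $2p$.

\subsection{Regular vectors}

We call a real vector $v$ \emph{regular} for a root system $R$ if $v\cdot r$ is a non-zero integer for every $r\in R$.
The projection of $v$ to the span of $R$ is then conjugate under the Weyl group to the Weyl vector plus a dominant weight.
Hence
\begin{equation}
\label{eq:weyl}
v^2\geq w(R),
\end{equation}
where $w(R)$ denotes the norm of the Weyl vector.
The function $w$ is additive, and $w(R)=mh(h+1)/12$ for $R$ irreducible of rank $m$ and Coxeter number $h$.
In particular
\[
w(A_1)=\tfrac12,\quad w(A_2)=2,\quad w(A_3)=5,\quad w(A_4)=10,\quad w(D_4)=14.
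\]
Adding fundamental weights to the Weyl vector gives the least norm of a regular vector in each class:
\begin{equation}
\label{eq:classes}
\begin{array}{c|ccc}
A_3 & 2 & \pm1 & 0\\
\hline
& 5 & 35/4 & 10
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
A_4 & 0 & \pm1 & \pm2\\
\hline
& 10 & 74/5 & 86/5
\end{array}
\end{equation}

\subsection{Two glue codes}
\label{ss:codes}

The glue code of $A_4^6$ has length $6$ and dimension $3$ over $\F_5$.
Its minimal weight is $4$.
Since the lattice is even, a word of weight $4$ has two entries $\pm1$ and two entries $\pm2$.

For $A_3^8$ we number the components by $0,\dots,7$ and read these numbers in binary as points of $\F_2^3$.
Let $\mathcal H$ be the extended Hamming code, consisting of the empty set, the affine planes and $\F_2^3$.
Any two of its words meet in an even number of points.
The glue code of $A_3^8$ is a subgroup of $(\Z/4\Z)^8$.
Its reduction modulo $2$ is $\mathcal H$, and its words with only even entries form $2\mathcal H$.
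Vectors of class $0,\pm1,2$ have norm $0,\frac34,1$ modulo $2$.
Hence a word with exactly four odd entries has one or three entries equal to $2$.

\section{Primes up to 163}
\label{s:small}

\begin{Proposition}
\label{prop:small}
No odd prime $p\leq163$ is good.
\end{Proposition}

We distinguish three cases.
In each we choose a partner lattice $L$ and assume that it is embedded in a Niemeier lattice $N$ as in Lemma \ref{lem:KN}.
We then choose a primitive sublattice $L'\subset L$ of rank $4$.
Let $v$ be the projection of a generator of $L/L'$ orthogonal to $L'$.
Then $v^2=2p/\det L'$, and $v$ is regular for the system $R$ of all roots of $N$ orthogonal to $L'$.

\subsection{The case $p\equiv0,\pm2\bmod5$}

Here $-2p$ is a square modulo $5$, so we can take $L=L(5,b,c)$.
The sublattice $L'=\langle A_3,\omega+e\rangle$ is isometric to $A_4$, and
\[
v^2=2p/5\leq 65.2.
\]

Let $N=A_4^6$. Then $R=A_4^5$, so $v^2\geq50$.
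In particular $p\neq5$, and $v^2$ is not an integer.
Thus the generator of $L/L'$ has a non-zero glue word.
If at least four of the five components of $v$ have non-zero class, then $v^2\geq 10+4\cdot\frac{74}5=69.2$ by \eqref{eq:classes}.
Otherwise the word has weight $4$, and
\[
v^2\geq 2\cdot10+2\cdot\tfrac{74}5+\tfrac{86}5=66.8.
\]

For any other $N$ we have $h\geq6$. Let $m$ be the rank of the component containing $L'$.
The other components give $w(R)\geq(24-m)h(h+1)/12$.
This equals $66.5$ for $h=6$, where $m=5$.
It is at least $70$ for $h\geq7$ and $m\leq9$, and at least $77$ for $10\leq m\leq17$.
The only other value is $m=24$, where $R\supset A_{18}$.
Each case contradicts \eqref{eq:weyl}.

\subsection{The case $p\equiv\pm3\bmod8$}

Take $L=L(p,2,0)$ if $p\equiv5\bmod 8$, and $L=L(p+2,2,2)$ if $p\equiv3\bmod 8$.
Then $f$ is a root of $L$. With $L'=\langle A_3,f\rangle=A_3\oplus A_1$, we have
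\[
v^2=p/4\leq40.75.
\]

Let $N=A_3^8$. Then $R$ contains six of the components of $N$.
The glue word of $\omega+e$ is odd at the component $A_3\subset L'$.
By \ref{ss:codes}, at least four of its other seven entries differ from $2$.
At least three of these belong to the six components in $R$.
Hence $v^2\geq3\cdot5+3\cdot\frac{35}4=41.25$.

For $N=A_4^6$ we find $R=A_4^4A_2$, so $w(R)=42$.
For $h=6,7,8$, the components orthogonal to $L'$ have total rank at least $14,12,10$.
This gives $w(R)\geq49,56,60$, respectively.
For $h\geq9$ every component has rank at least $6$, so a single component orthogonal to $L'$ gives $w(R)\geq45$.

Finally suppose that no component is orthogonal to $L'$. Then $N$ has at most two components.
If there are two, then one of them is $A_m$ or $D_m$ with $m\geq12$, and the roots of $L'$ in it involve at most four of the standard coordinates.
If $N=A_{24}$ or $D_{24}$, they involve at most six coordinates.
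In either case $R$ contains $A_8$ or $D_8$, so $w(R)\geq60$.
Again all cases are contradictory.

\subsection{The primes $31,41,71,79,89,151$}

For these primes we use an estimate for two vectors at once.

\begin{Lemma}
\label{lem:two}
Let $A_3\subset N$, and let $R_0$ be the system of roots orthogonal to it.
Let $u,v\in N\otimes\R$.
Assume that $u$ takes integral values on $R_0$, and that $v$ is regular for $R_0\cap u^\perp$.
Then
\[
v^2+\tfrac{25}4u^2\geq35,
\]
and the bound improves to $45$ if $N\neq A_3^8$.
\end{Lemma}

\begin{proof}
For a subsystem $S\subset R_0$, put $\mu(S)=v_S^2+\frac{25}4u_S^2$, where the subscript denotes projection to the span of $S$.
The vector $u_S$ is a weight of $S$. We claim that
\[
\mu(A_3)\geq5,\qquad \mu(A_4)\geq10,\qquad\mu(D_4)\geq10.
\]
For $u_S=0$ this is \eqref{eq:weyl}.
For $u_S\neq0$ the term $\frac{25}4u_S^2$ alone suffices, except in the following cases,
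where we apply \eqref{eq:weyl} to $S\cap u^\perp$:
\[
\begin{array}{c|cccc}
S & A_3 & A_4 & A_4 & D_4\\
\hline
u_S^2 & 3/4 & 4/5 & 6/5 & 1\\
S\cap u^\perp & A_2 & A_3 & A_2A_1 & A_3\\
w(S\cap u^\perp) & 2 & 5 & 5/2 & 5
\end{array}
\]
This proves the claim, and the lemma follows for $N=A_3^8$, where $R_0=A_3^7$.

An irreducible system $S$ of rank $s\geq4$ contains a subsystem $S'$ of type $A_4$ or $D_4$.
The Weyl group of $S$ acts irreducibly on its span, so the average of $\mu(gS')$ over this group is $\frac4s\mu(S)$.
Thus $\mu(S)\geq5s/2$.

If $N\neq A_3^8$, then all components of $N$ have rank at least $4$.
Let $m$ be the rank of the one containing our $A_3$.
For $m\leq6$, the other components contribute at least $18\cdot\frac52=45$.
For $m=7$, this component contains a second $A_3$ orthogonal to the first, and we obtain $17\cdot\frac52+5$.
For $m\geq8$, it contains an irreducible system of rank $m-4$ orthogonal to $A_3$, and we obtain $20\cdot\frac52$.
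\end{proof}

For $p=41,71,89$ we take $L=L(13,7,3)$, $L(13,11,1)$, $L(13,14,2)$.
Put $L'=\langle A_3,\omega+e\rangle$ and $u=e$.
Then
\[
v^2+\tfrac{25}4u^2=\tfrac{2p}{13}+\tfrac{325}{16}<35,
\]
contradicting Lemma \ref{lem:two}.

For $p=31,79,151$ we take $L=L((2p+1)/3,3,1)$.
Put $L'=\langle A_3,\epsilon+f\rangle$ and $u=f$.
Then
\[
v=e-f/6,\qquad v^2+\tfrac{25}4u^2=\tfrac p6+\tfrac{75}4.
\]
Lemma \ref{lem:two} excludes $31$ and $79$. For $p=151$ it forces $N=A_3^8$.

In this last case we have $v^2=151/6<26$.
Say that $A_3\subset L$ is component $0$.
Let $T\in\mathcal H$ be the set of components where $\omega+e$ has odd class, so that $0\in T$.
The vector $\epsilon+f$ has class $2$ at $0$, and $f^2=3$.
By \ref{ss:codes}, this leaves two possibilities.
\begin{enumerate}[(i)]
\item
The vector $f$ has three non-zero components, each of norm $1$.
Together with $0$, their indices form a word $T'\in\mathcal H$.
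On the four components outside $T'$, the vector $v$ agrees with $e$ and is regular.
If $T\neq T'$, at least two of them lie in $T$, so $v^2\geq2\cdot5+2\cdot\frac{35}4=27.5$.
If $T=T'$, then on each of the three components, $v$ has two coordinates in $\Z+\frac12$ with distinct absolute values,
namely those where $f$ vanishes.
Hence $v^2\geq4\cdot5+3\cdot\frac52=27.5$.
\item
The vector $f$ has four non-zero components, each of the shape $(\pm\frac12,\pm\frac12,\pm\frac12)$.
Each of them contributes an $A_2$ to $R$.
The other three indices, together with $0$, form a word of $\mathcal H$, so at least one of the three lies in $T$.
Hence $v^2\geq4\cdot2+2\cdot5+\frac{35}4=26.75$.
\end{enumerate}
This completes the proof of Proposition \ref{prop:small}. \qed

\section{Large primes}
\label{s:large}

Siegel's formula produces lattices without short vectors, as in the theorem of Conway and Thompson \cite[Ch.~II, \S9]{MH}.
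To obtain a small threshold, we prescribe a sublattice of rank $12$ and average only over its complement.

\begin{Proposition}
\label{prop:large}
Every prime $p>2121$ is good.
\end{Proposition}

\begin{proof}
Let $K$ be the Coxeter--Todd lattice \cite[Ch.~4, \S9]{CS}.
It is even of rank $12$ and minimum $4$, with $K^\vee\cong K(1/3)$ and $K^\vee/K\cong(\Z/3\Z)^6$.
Thus the non-zero norms in $K^\vee$ lie in $\{\frac43,2,\frac83,\dots\}$.

Let $q_0$ be the discriminant form on $\Z/2p\Z$ of signature $3$ modulo $8$.
By \cite[Cor.~1.10.2]{Nikulin}, the genus of even lattices $P$ of rank $7$ with discriminant form $-q_K\oplus q_0$ is non-empty.
For each such $P$, gluing to $K$ along the $3$-parts gives an even lattice $M$ of rank $19$ and determinant $2p$.

The projection of $M$ to $P\otimes\Q$ is $P'=P^\vee\cap\frac13P$.
Its norms lie in $\frac23\Z$, so $J=P'(3)$ is an even lattice. We have
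\[
\det P=3^6\cdot2p,\qquad\det J=6p.
\]
One recovers $P(3)$ as $J\cap3J^\vee$.
Hence $P\mapsto J$ is a bijection between two genera which preserves automorphism groups.

Write a root of $M$ as $x+y$ with $x\in K^\vee$ and $y\in P'$.
Since $K$ is primitive in $M$ and has no roots, $y\neq0$.
So either $x=0$ and $y$ is a root of $P$, or $x^2=\frac43$ and $y$ is a root of $J$.
It thus suffices to find $P$ such that neither $P$ nor $J$ has roots.

By Siegel's formula \cite{Siegel}, the weighted average number of roots in a genus of even lattices of rank $7$ and determinant $d$ is
\begin{equation}
\label{eq:Siegel}
\frac{(2\pi)^{7/2}}{\Gamma(7/2)\sqrt d}\prod_\ell\alpha_\ell,
\qquad
\alpha_\ell=\lim_{k\to\infty}\ell^{-6k}\#\{x\bmod\ell^k : x^2/2\equiv1\bmod\ell^k\}.
\end{equation}
For odd $\ell$ the limit is attained at $k=1$.
If the form has rank at least $6$ modulo $\ell$, then $\alpha_\ell\leq1+\ell^{-3}$.
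This applies to $J$ for all odd $\ell$, and to $P$ for odd $\ell\neq3$.
The form of $P$ has rank one modulo $3$, so in that case $\alpha_3\leq2=\frac{27}{14}(1+3^{-3})$.

Over $\Z_2$, both quadratic forms have the shape $Q_6+\lambda z^2$, with $Q_6$ non-degenerate modulo $2$ of rank $6$ and $\lambda$ a unit.
Let $\eta=1$ if $Q_6$ is split, and $\eta=-1$ otherwise.
Then $Q_6$ represents an element of valuation $j$ with density
\[
(1-\eta/8)\sum_{i=0}^j(\eta/4)^i.
\]
The valuation of $1-\lambda z^2$ is zero for even $z$ and positive for odd $z$.
Therefore
\[
\alpha_2\leq\max\left\{\tfrac12\cdot\tfrac78\left(1+\tfrac43\right),\ \tfrac12\cdot\tfrac98\left(1+\tfrac{13}{16}\right)\right\}=\tfrac{49}{48}.
\]
Moreover
\[
\frac{(2\pi)^{7/2}}{\Gamma(7/2)}<187.1,\qquad
\prod_{\ell\text{ odd}}(1+\ell^{-3})=\frac{8\,\zeta(3)}{9\,\zeta(6)}<1.0503.
\]
By \eqref{eq:Siegel}, the average number of roots of $P$ and $J$ together is at most
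\[
187.1\cdot\frac{49}{48}\cdot1.0503\cdot\left(\frac1{14\sqrt2}+\frac1{\sqrt6}\right)\frac1{\sqrt p}<\frac{92.1}{\sqrt p}.
\]
This is less than $2$ for $p>2121$. Since roots come in pairs, the proposition follows.
\end{proof}

\section{Explicit embeddings}
\label{s:explicit}

\begin{Proposition}
\label{prop:middle}
Every prime $p$ with $167\leq p\leq2121$ is good.
\end{Proposition}

We exhibit five infinite families of embeddings as in Lemma \ref{lem:KN}.
They leave fifteen primes, which we treat individually.
We repeatedly use Gauss' theorem that every positive integer congruent to $3$ modulo $8$ is a sum of three odd squares.

\subsection{Embeddings into $A_4^6$: $p\equiv\pm2\bmod5$}
\label{ss:5}

Write $A_4^\vee=\Z^5/\Z(1,1,1,1,1)$.
A vector $x$ has norm $\sum x_j^2-\frac15(\sum x_j)^2$ and class $\sum x_j$ modulo $5$.
It is regular if and only if its coordinates are distinct.
We use the following regular vectors and their negatives, where $t$ is odd:
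\[
\begin{array}{ccc}
\hline
\text{class} & \text{vector} & \text{norm}\\
\hline
0 & (2,0,-2,t,-t) & 10+2(t^2-1)\\
1 & (4,2,0,t,-t) & 74/5+2(t^2-1)\\
1 & (3,2,0,-1,-3) & 74/5+8\\
2 & (3,2,0,-1,-2) & 86/5\\
2 & (4,1,0,-1,-2) & 86/5+4\\
-2 & (5,1,0,-1,-2) & 86/5+12\\
\hline
\end{array}
\]
Take a glue word of weight $4$ and a component $A_4$ in its support.
According to the choice of this component, the other five entries are $(0,0,1,1,2)$ or $(0,0,1,2,2)$, up to order and signs.
Represent them by regular vectors of total norm $n$, and complete these to a vector of $N$.
Together with $A_4$, it spans a lattice of determinant $5n$ with no orthogonal roots.

By Gauss' theorem, the first three vectors can raise $n$ above its minimum by any multiple of $16$.
The last two can raise it by $0$, $4$, $8$ or $12$.
Thus $5n/2$ takes all values $167+10i$ and $173+10i$ with $i\geq0$.
Hence every prime $p\geq167$ with $p\equiv\pm2\bmod5$ is good.

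\subsection{Embeddings into $A_2^{12}$: $p\equiv5\bmod12$}
\label{ss:12}

The glue code is the ternary Golay code. Take a word supported on six components, numbered $0,\dots,5$.
Choose a vector $x\in N$ with this glue word as follows.
The components $x_0,x_1,x_2$ have norm $2/3$.
The components $x_3,x_4,x_5$ are regular of norm $14/3$ (the Weyl vector plus a fundamental weight).
Each of the remaining six is a positive multiple $k_i$ of the Weyl vector.

Pick roots $\alpha,\beta$ in components $1,2$ with $x\cdot\alpha=1$ and $x\cdot\beta=0$.
The lattice spanned by component $0$ and $\alpha,\beta,x$ has no orthogonal roots. Its determinant is
\[
12\left(\tfrac16+\tfrac23+14+2\textstyle\sum k_i^2\right)=2\left(89+12\textstyle\sum k_i^2\right).
\]
Every integer $k\geq34$ is a sum of five positive squares \cite[Ch.~6]{Grosswald}, so every $k\geq35$ is a sum of six.
Hence every prime $p\geq509$ with $p\equiv5\bmod12$ is good.

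\subsection{Embeddings into $A_3^8$}
\label{ss:8}

In the next lemma, $E$ plays the role of $2e$.

\begin{Lemma}
\label{lem:A3}
Let $E=(E_1,\dots,E_7)$ and $f=(f_1,\dots,f_7)$ be vectors in $(\Z^3)^7$ with the following properties:
\begin{enumerate}[(i)]
\item
the coordinates of $E_1,E_2,E_3$ are odd, and those of $E_4,\dots,E_7$ are even with total sum $2$ modulo $4$;
\item
the set of indices $i$ such that $f_i$ has odd coordinate sum is one of
$\emptyset$, $\{1,2,3\}$, $\{1,4,5\}$, $\{4,5,6,7\}$, $\{1,\dots,7\}$;
\item
for each $i$, no two of the three pairs $(E_{ij},f_{ij})\in\Z^2$ agree up to sign.
\end{enumerate}
If $E^2f^2-(E\cdot f)^2=2p$, then $p$ is good.
\end{Lemma}

\begin{proof}
The code $\mathcal H$ restricts onto the even weight code on $\{4,5,6,7\}$.
By \ref{ss:codes}, the glue words which are odd exactly on $\{0,1,2,3\}$ therefore realize every pattern with an odd number of $2$'s on $\{4,5,6,7\}$.
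By (i), one of them matches the classes of $E_4/2,\dots,E_7/2$.
After replacing $(E_i,f_i)$ by $(-E_i,-f_i)$ for suitable $i\in\{1,2,3\}$, it matches all of $E/2$.
So $E/2$ extends to a vector of $N=A_3^8$.
The same holds for $f$, since each set in (ii) arises from a word of $\mathcal H$ by omitting $0$.

These two vectors and component $0$ span a lattice of determinant $E^2f^2-(E\cdot f)^2$.
Condition (iii) says that no root is orthogonal to it.
\end{proof}

For odd $t$, the vectors $(t,2,0)$ and $(t,4,0)$ are regular with odd coordinate sum.
By Gauss' theorem, there is a triple $g_s\in(\Z^3)^3$ of such vectors with total norm $15+s$ for each
\[
s\in\{0,8,12,16,20,\dots\}.
\]
Below we write a triple of digits for a vector in $\Z^3$, with a bar for a negative sign.

\subsubsection*{The case $p\equiv\pm3\bmod8$}
For $y\in\{1,3\}$ and $z\in\{1,3,5\}$, take
\[
E=(y1z,\ 531,\ 531,\ 620,\ 2g_s),\qquad f=(1\bar10,\ 0,\dots,0).
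\]
This gives $p=172+z^2+4s$ for $y=1$, and $p=178+z^2+4s$ for $y=3$.
These are all integers $173+8i$ and $179+8i$ with $i\geq0$, except for $189$ and $195$.
Hence every prime $p\geq167$ with $p\equiv\pm3\bmod8$ is good.

\subsubsection*{The case $p\equiv7\bmod24$}
Take
\[
E=(131,\ 131,\ \bar131,\ 620,\ 2g_s),\qquad f=(100,\ 100,\ 100,\ 0,\dots,0).
\]
Then $E^2=133+4s$, $f^2=3$ and $E\cdot f=1$, so $p=199+6s$.
This covers all primes $p\geq167$ in this class except for $223$, which is good by \ref{ss:5}.

\subsubsection*{Non-residues modulo $13$}
Take
\[
E=(111,\ 111,\ 111,\ 200,\ 0,0,0),\qquad f=(120,\ 120,\ \pm(120),\ f_4,\ g_s)
\]
with $f_4\in\{021,120,\bar120\}$.
Then $E^2=13$ and $f^2=35+s$, while $E\cdot f$ takes the values $1,3,\dots,11$.
We obtain $p=p_0+13s/2$ with
\[
p_0\in\{227,\ 223,\ 215,\ 203,\ 187,\ 167\}.
\]
These six odd numbers represent the non-residues $6,2,7,8,5,11$ modulo $13$.
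Hence every prime $p>253$ which is a non-residue modulo $13$ is good, and so is $239=187+52$.

\subsection{The remaining primes}

Let $167\leq p\leq2121$. By \ref{ss:5} and \ref{ss:8}, we may assume that
\[
p\equiv\pm1\bmod5,\qquad p\equiv1,17,23\bmod24.
\]
If $p\equiv17\bmod24$, then \ref{ss:12} applies unless $p=281,401,449$.
These three primes are non-residues modulo $13$.
Otherwise $p\equiv\pm1,\pm49\bmod120$. These primes are as follows:
\[
\begin{array}{cll}
\hline
p\bmod120 & \text{non-residues modulo }13 & \text{residues modulo }13\\
\hline
1 & 241,\ 1201,\ 1321,\ 1801 & 601\\
49 & 409,\ 769,\ 1009,\ 1129,\ 1489 & 1249,\ 1609,\ 2089\\
71 & 431,\ 1151,\ 2111 & 191,\ 311,\ 911,\ 1031,\ 1511,\ 1871\\
119 & 239,\ 359,\ 479,\ 839,\ 1319,\ 2039 & 599,\ 719,\ 1439,\ 1559\\
\hline
\end{array}
\]
It remains to treat $241$ and the primes in the last column.
We apply Lemma \ref{lem:A3} to
\[
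E=(11z,\ 111,\ 111,\ 220,\ 200,\ 200,\ 200),
\]
with $z$ and $f$ taken from Table \ref{tab}.
Conditions (i)--(iii) can be read off directly.
This proves Proposition \ref{prop:middle}. \qed

\begin{table}[ht!]
\[
\begin{array}{rc|ccccccc|rrr}
\hline
p & z & f_1 & f_2 & f_3 & f_4 & f_5 & f_6 & f_7 & E^2 & f^2 & E\cdot f\\
\hline
191 & 1 & 120 & 1\bar10 & 1\bar10 & 210 & 010 & 110 & 110 & 29 & 19 & 13\\
241 & 3 & 101 & 1\bar10 & 1\bar10 & 100 & 010 & 010 & 021 & 37 & 14 & 6\\
311 & 1 & 1\bar10 & 1\bar10 & 1\bar10 & 100 & 120 & 021 & 021 & 29 & 22 & 4\\
599 & 1 & 120 & 120 & \bar1\bar20 & 100 & 120 & 030 & 032 & 29 & 43 & 7\\
601 & 1 & 1\bar10 & 1\bar10 & 1\bar10 & 100 & 120 & 021 & 050 & 29 & 42 & 4\\
719 & 5 & 102 & 120 & 120 & 210 & 210 & 120 & 032 & 53 & 43 & 29\\
911 & 1 & 120 & 120 & 120 & 100 & 010 & 050 & 050 & 29 & 67 & 11\\
1031 & 3 & 120 & 120 & 120 & 100 & 030 & 030 & 050 & 37 & 59 & 11\\
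1249 & 1 & 120 & 120 & \bar1\bar20 & 100 & 030 & 032 & 070 & 29 & 87 & 5\\
1439 & 1 & 120 & 120 & 120 & 210 & 010 & 021 & 090 & 29 & 107 & 15\\
1511 & 1 & 120 & 120 & \bar1\bar20 & 210 & 010 & 021 & 090 & 29 & 107 & 9\\
1559 & 3 & 1\bar10 & 1\bar10 & 1\bar10 & 210 & 120 & 021 & 081 & 37 & 86 & 8\\
1609 & 1 & 120 & 120 & \bar1\bar20 & \bar100 & 010 & 032 & 090 & 29 & 111 & 1\\
1871 & 1 & 120 & 120 & 120 & 210 & 120 & 070 & 081 & 29 & 139 & 17\\
2089 & 3 & 120 & 120 & 120 & 210 & 030 & 030 & 090 & 37 & 119 & 15\\
\hline
\end{array}
\]
\caption{Embeddings into $A_3^8$ for the remaining primes}
\label{tab}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm}]
By Propositions \ref{prop:small}, \ref{prop:large} and \ref{prop:middle}, an odd prime is good if and only if it is at least $167$.
The theorem follows from Proposition \ref{prop:K3} and Remark \ref{rem:2}.
\end{proof}

\section{Rank 20 over $\F_{p^2}$}
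\label{s:20}

\begin{Proposition}
\label{prop:13}
Every even lattice of rank $20$ and determinant $169$ has a root.
\end{Proposition}

\begin{proof}
Let $L$ be the lattice with basis $\alpha,u_1,u_2,u_3$ and Gram matrix
\[
\begin{pmatrix}
2&0&1&1\\
0&4&1&2\\
1&1&4&1\\
1&2&1&8
\end{pmatrix}
\]
of determinant $169$.
A discriminant form of order $169$ with a non-zero isotropic element has signature $0$ modulo $8$.
So the only one of signature $4$ is the anisotropic form on $(\Z/13\Z)^2$.
Hence a counterexample to the proposition is the orthogonal complement of $L$ in a Niemeier lattice $N$.

Let $\bar u_i$ be the projection of $u_i$ orthogonal to the root $\alpha$. Then
\begin{equation}
\label{eq:gram}
(2\,\bar u_i\cdot\bar u_j)=
\begin{pmatrix}
8&2&4\\
2&7&1\\
4&1&15
\end{pmatrix}.
\end{equation}
As in \cite{AEKS}, we use Venkov's identity $\sum_r(r\cdot x)^2=2h\,x^2$, where $r$ runs through the $24h$ roots of $N$ \cite[Ch.~18]{CS}.
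It gives
\[
\sum_r\left((r\cdot\bar u_1)^2-(r\cdot\bar u_1)(r\cdot\bar u_2)+(r\cdot\bar u_2)^2\right)=13h.
\]
Exactly $20h+6$ roots are orthogonal to $\alpha$.
Each of them contributes at least $1$ to this sum, unless it is also orthogonal to $u_1$ and $u_2$.
Thus the system $R$ of roots orthogonal to $L'=\langle\alpha,u_1,u_2\rangle$ has at least $7h+6$ elements.

The projection of $u_3$ orthogonal to $L'$ has norm $169/26=13/2$ and is regular for $R$.
Since $w(R)\geq\#R/4$, we obtain $7h+6\leq26$ from \eqref{eq:weyl}.
Hence $h=2$ and $N=A_1^{24}$.

This lattice consists of the vectors $x/\sqrt2$ where $x\in\Z^{24}$ reduces to a word of the binary Golay code.
We may take $\sqrt2\,\alpha=(2,0,\dots,0)$.
At each of the $24$ positions, the coordinates of $\sqrt2\,u_1,\sqrt2\,u_2,\sqrt2\,u_3$ form a triple $(x,y,z)\in\Z^3$.
The first triple is $(0,1,1)$.
The other $23$ triples are non-zero, and the sums of their quadratic monomials are the entries of \eqref{eq:gram}.
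In particular, the positive definite form
\[
x^2+y^2+z^2-xy-xz
\]
sums to $24$ over them. So it takes the value $2$ on one triple and the value $1$ on all others.
Up to sign, there are three triples of value $2$ and six of value $1$.
For each choice of the former, \eqref{eq:gram} determines the multiplicities of the latter:
\[
\begin{array}{c|cccccc|c}
& 100 & 010 & 001 & 110 & 101 & 111 &\\
\hline
011 & 2&4&10&2&4&0 & u_2+u_3\\
01\bar1 & 4&4&10&0&2&2 & u_1+u_2+u_3\\
211 & 2&6&12&0&2&0 & u_2+u_3
\end{array}
\]
In each row, the vector in the last column gives a word of weight $20$.
The Golay code has no such word.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $p=11$ and $p\geq17$, the supersingular K3 surface of Artin invariant $1$ has an elliptic fibration of rank $20$ by \cite{Shioda}.
On the model from (c), all divisor classes are defined over $\F_{p^2}$.
The same then holds for the fibration and its sections.

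Conversely, let $X/\F_{p^2}$ be elliptic of rank $20$, with $p$ odd.
By (a) and \eqref{eq:AT}, we have $\NS(X)=U\oplus M(-1)$ with $M$ of rank $20$ and determinant $p^2$.
As in the proof of Proposition \ref{prop:K3}, $M$ has no roots.
An even lattice of rank $20$ without roots has determinant at least $50$ by \cite[\S3]{AEKS}, so $p\geq11$.
Proposition \ref{prop:13} excludes $p=13$.
\end{proof}

\begin{Remark}
For $p\leq163$, Theorem \ref{thm} gives $r(p)\leq18$, but we have not determined the exact value.
Nor have we decided whether rank $19$ occurs over $\F_{p^3},\F_{p^5},\dots$ for these primes.
The first question involves K3 surfaces of finite height, and the second involves Artin invariants greater than one.
\end{Remark}

\end{document}
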